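\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\m}{\setminus}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Open books without transversality]{Open books at infinity without transversality\\ along the binding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the real polynomial maps $\Psi:\bR^m\to\bR^p$ for which $\Psi/\|\Psi\|$ induces a fibration, respectively an open book, on large spheres. No regularity is assumed along the zero locus. For $p=2$ and $m\ge 8$ the two properties differ exactly by a Whitehead torsion. We construct polynomial maps for which this torsion is nonzero, and polynomial open books which the Milnor set criterion fails to detect after any rescaling of the map.
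\end{abstract}

\maketitle

\section{Introduction}

By Milnor's theorem \cite{Mi}, the argument of a holomorphic function germ fibres the complement of the link in a small sphere. N\'emethi and Zaharia \cite{NZ} obtained the counterpart on large spheres for semi-tame complex polynomials. Consider more generally a nonzero polynomial map $\Psi:\bR^m\to\bR^p$, $m>p\ge2$, with zero locus $V$, phase $\theta:=\Psi/\|\Psi\|$, and link $K_R:=V\cap S_R$ in the sphere of radius $R$. Ara\'ujo dos Santos, Chen and Tib\u ar \cite{ACT} introduced two conditions on the Milnor sets (see \S\ref{ss:van}):

\smallskip\noindent
(i). $\overline{M(\Psi)\m V}\cap V$ is bounded,\\
(ii). $M(\theta)$ is bounded.
\smallskip

Their main result \cite[Theorem 3.2]{ACT} assumes (i), and that $V$ has codimension $p$ at infinity. It states that $(K_R,\theta)$ is then an open book with singular binding for $R\gg1$ if and only if (ii) holds. A hypothesis of type (i) also underlies the extension to semi-algebraic manifolds \cite{DACA}, and the recent local results for other distance functions \cite{FRM}.

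Condition (i) is not necessary (Example \ref{e:cubic}), and it cannot simply be deleted (Example \ref{e:quad}). Our purpose is to give exact criteria which do not assume it. Truncate one page at a small level of $\|\Psi\|$, and truncate the neighbouring pages at the same level. What is cut off from a neighbouring page consists of a collar and a compact cobordism, which we call a \emph{vanishing cobordism}. We use the following conditions, made precise in \S\ref{ss:van} and \S\ref{ss:tube}:

\smallskip\noindent
(iii). the vanishing cobordisms are invertible (for $m-p\neq4$: they are $h$-cobordisms),\\
(iv). an associated bundle of cobordisms over the equator of $S^{p-1}$ is a product.
\smallskip

Theorem \ref{t:fib} shows, with no hypothesis on $\Psi$, that $\theta$ fibres the large spheres if and only if (ii) and (iii) hold, and that independence of the radius is automatic. Theorem \ref{t:book} shows that, for $V$ of codimension $p$, one gets an open book if and only if (ii), (iii) and (iv) hold. Condition (iv) is automatic for $m-p\le3$ (Corollary \ref{c:low}). For $p=2$ and $m\ge8$, it says that a finite sum of Whitehead torsions of vanishing cobordisms is zero (Theorem \ref{t:torsion}). In the other dimensions we do not reduce (iv) to an algebraic invariant.

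These torsions do occur (Theorem \ref{t:real}). For every odd $m\ge9$ there is a homogeneous map $\bR^m\to\bR^2$ whose phase is a fibration but not an open book. For every even $m\ge8$ there is one which gives an open book, although (i) fails for \emph{every} polynomial map with the same zero locus and phase.

Local triviality of non-proper real algebraic submersions was characterized for one-dimensional fibres in \cite{TZ}, \cite{JT}. In higher dimensions, Ishikawa and Nguyen \cite{IN} characterized the weaker Serre fibration property, also by truncating nearby fibres. Our Lemma \ref{l:engulf} is a variant of the engulfing arguments of Kirby--Siebenmann \cite[Essay II]{KS} and Meigniez \cite{Me}. The use of torsion is modelled on Siebenmann's classification of boundaries \cite{Si} and on Farrell's fibering obstruction \cite{Fa}.

\begin{exam}\label{e:cubic}
Let $\Psi(x,y,w)=(x,(2x+y)(x^2+y^2))$, with $w\in\bR^{m-2}$. Then $V=\{x=y=0\}$ and $\Sing\Psi=\{(x+y)(x+3y)=0\}$, so that $\overline{M(\Psi)\m V}$ contains all of $V$. On each circle where $w$ and $x^2+y^2>0$ are constant, $\Psi$ agrees with an invertible linear map of $(x,y)$. Hence $(\theta,w)$ is a diffeomorphism from $S_R\m K_R$ onto $S^1\times\{\|w\|<R\}$, and $(K_R,\theta)$ is an open book.
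\end{exam}

\section{Open books, cores and vanishing cobordisms}

We write $n:=m-p$, $r:=\|\Psi\|$ and $X_R:=S_R\m K_R$, and denote by $\theta_R$ the restriction of $\theta$ to $X_R$. \emph{Fibration} means smooth locally trivial fibration. Isotopies are ambient and compactly supported.

\subsection{Open books with singular binding}

\begin{defn}[cf.\ {\cite[Definition 2.1]{ACT}}]\label{d:book}
A \emph{tube} for $\theta_R$ is a proper continuous map $h:N\to B^p$, from an open neighbourhood of $K_R$ in $S_R$ to an open ball centred at $0$, such that $h^{-1}(0)=K_R$, $h$ is a fibration over $B^p\m\{0\}$, and $\theta_R=h/\|h\|$ on $N\m K_R$. The pair $(K_R,\theta_R)$ is an \emph{open book} (with singular binding) if $K_R$ has codimension $p$ and $\theta_R$ is a fibration which admits a tube.

The maps $\theta_R$ are \emph{independent of $R\gg1$} if, for some $R_1<R_2$, there is a diffeomorphism $(R_1,\infty)\times X_{R_2}\to\{\|x\|>R_1\}\m V$ which sends $(R,x)$ to a point of norm $R$ and phase $\theta(x)$.
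\end{defn}

We have added the properness of $h$ to the wording of \cite{ACT}. It holds for classical open books and for the tube $h=\Psi$ constructed there.

\begin{rem}
One cannot require independence up to smooth isotopy of the whole sphere. Whitney's polynomial $xy(x-y)(x-zy)$ on $\bC^3$ is polar weighted homogeneous, so it satisfies (i) and (ii) by \cite[\S4]{ACT}. For $R>1$, four sheets of $K_R$ meet along the circle $x=y=0$, and they give four real planes in each normal space. Two of these planes are graphs of isomorphisms between the other two, and the quotient of these isomorphisms has determinant $R^{\pm2}$. This number is constant along smooth isotopies.
\end{rem}

\subsection{Cores}\label{ss:cores}

A compact cobordism is \emph{invertible} if it has a two-sided inverse for gluing, up to diffeomorphism relative to the boundary. We use the following facts, see \cite{St} and \cite[\S3, \S6]{HJ}. Invertible cobordisms are $h$-cobordisms. An $h$-cobordism of dimension $\ge5$ is invertible. An $h$-cobordism of dimension $\le3$ is a product (in dimension $3$ this rests on Perelman's work).

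A \emph{domain} is a closed subset which is a smooth submanifold with boundary, of codimension $0$. A compact domain $C$ in a manifold $F$ without boundary is a \emph{core} if $F\m\Int C\cong\partial C\times[0,\infty)$ relative to $\partial C$. Given such a collar, we put $C_t:=C\cup(\partial C\times[0,t])$, which is a core isotopic to $C$.

\begin{lem}\label{l:two}
Let $C\subset\Int C'$ be compact domains in $F$ and let $Z:=C'\m\Int C$. Any two of the following imply the third: $C$ is a core; $C'$ is a core; $Z$ is invertible.
\end{lem}

\begin{proof}
If $C'$ is a core and $Z$ is invertible, then the infinite product argument of \cite{St} gives
\[F\m\Int C\cong Z(Z^{-1}Z)(Z^{-1}Z)\cdots=(ZZ^{-1})(ZZ^{-1})\cdots\cong\partial C\times[0,\infty).\]
If $C$ is a core, then $Z':=C_t\m\Int C'$ is a right inverse of $Z$ for large $t$. If $C'$ is also a core, then $Z'$ has a right inverse for the same reason, so $Z'$ and $Z$ are invertible. If instead $Z$ is invertible, then so is $Z'$, and $C'$ is a core by the first case.
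\end{proof}

Let $f:X\to B$ be a smooth submersion of manifolds without boundary. A \emph{family of cores} is a domain $D\subset X$ such that $f_{|D}$ is proper, $f_{|\partial D}$ is a submersion, and $D$ meets each fibre in a core.

\begin{lem}\label{l:engulf}
Let $D$ be a family of cores. Over any relatively compact open set $U\subset B$, there is a fibre-preserving diffeomorphism $X\m\Int D\cong\partial D\times[0,\infty)$ relative to $\partial D$. In particular $f$ is a fibration.
\end{lem}

\begin{proof}
We first prove the following claim.

\smallskip\noindent
$(*)$ \emph{Let $D'$ be a family of cores, $Y\subset\Int D'$ a closed subset of $X$, and $A\subset X$ a compact set. There is a fibre-preserving diffeomorphism $g$ of $X$, equal to the identity on $Y$, with $g(A)\subset D'$.}
\smallskip

Let $A'\subset X$ be compact and let $b\in B$. The collar of $f^{-1}(b)$ provides a compactly supported vector field on this fibre, with support disjoint from $Y$, which points strictly into $D'$ along $\partial D'$ and whose time-one map sends $A'\cap f^{-1}(b)$ into $\Int D'$. Extend it to a compactly supported vertical field on $X$ vanishing on $Y$. Since $A'$ is compact and $f_{|\partial D'}$ is proper, both properties persist over a neighbourhood of $b$. We say that the field \emph{absorbs} $A'$ over this neighbourhood.

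Let $k=\dim B$ and $A_0=A$. For $i=0,\dots,k$ in turn, choose a finite open cover $\mathcal O_i$ of $f(A)$ and, over each of its members, a field absorbing $A_i$. Let $A_{i+1}$ be the union of $A_i$ and the supports of these fields.

Next, cover $f(A)$ by finitely many open sets, each contained in a member of every $\mathcal O_i$, and coloured by $0,\dots,k$ so that distinct sets of the same colour are disjoint. Open stars in the barycentric subdivision of a fine triangulation have these properties. Choose smooth functions $\beta:B\to[0,1]$, one compactly supported in each set, such that the sets $\{\beta=1\}$ cover $f(A)$. For each set of colour $i$, multiply by $\beta\circ f$ one of the chosen fields which absorbs $A_i$ over it. Let $g_i$ be the time-one map of the sum of these fields.

Then $g_i(D')\subset D'$ and $g_i(A_i)\subset A_{i+1}$. Given $x\in A$, choose $\beta$ with $\beta(f(x))=1$, and let $i$ be its colour. The point $g_{i-1}\cdots g_0(x)$ lies in $A_i$. It is therefore sent into $D'$ by $g_i$, and it stays there under the later maps. So $g=g_k\cdots g_0$ satisfies $(*)$.

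Now let $e_0:\partial D\times[0,\infty)\to X\m\Int D$ be a fibre-preserving collar of $\partial D$, not necessarily onto. For any such collar $e$, the set $D(e,t):=D\cup e(\partial D\times[0,t])$ is a family of cores by Lemma \ref{l:two}. Exhaust $f^{-1}(\overline U)$ by compact sets $A^j$. Given $e_j$, apply $(*)$ to $D'=D(e_j,j+1)$, $Y=D(e_j,j)$ and $A=A^j$, and put $e_{j+1}=g^{-1}e_j$. Then $e_{j+1}=e_j$ on $\partial D\times[0,j]$, and $A^j\subset D(e_{j+1},j+1)$. The limit of the $e_j$ is thus a collar which is onto over $U$.

Shrinking this collar identifies $X$ with $\Int D$ over $U$, and $f_{|D}$ is a fibration by Ehresmann's theorem.
\end{proof}

\begin{cor}\label{c:tube}
A submersion $\theta_R$ admits a tube if and only if it admits a family of cores.
\end{cor}

\begin{proof}
Given a tube, take $D=S_R\m\{\|h\|<\e\}$ for small $\e>0$. Given $D$, apply Lemma \ref{l:engulf} with $U=S^{p-1}$, and let $t$ be the collar coordinate. On $N=S_R\m D$ put $h=e^{-t}\theta$, extended by $0$ on $K_R$.
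\end{proof}

\subsection{Milnor sets and vanishing cobordisms}\label{ss:van}

Let $\rho(x)=\|x\|^2$. The \emph{Milnor sets} $M(\Psi)\subset\bR^m$ and $M(\theta)\subset\bR^m\m V$ are the critical loci of $(\rho,\Psi)$ and $(\rho,\theta)$ respectively. Assume (ii). For large $R_0$, the map
\[f=(\|\cdot\|,\theta):\ X:=\{\|x\|>R_0\}\m V\longrightarrow B:=(R_0,\infty)\times S^{p-1}\]
is a submersion. Its fibres $F_b$ are the \emph{pages}. They are orientable and of dimension $n$. The map $(f,r):X\to B\times(0,\infty)$ is proper, so its set $\Omega$ of regular values is open and semi-algebraic.

The function $r_{|F_b}$ has finitely many critical values. Let $c(b)>0$ be the minimum of $1$ and these values. For $(b,\delta)\in\Omega$, the set $C_b^\delta:=F_b\cap\{r\ge\delta\}$ is a compact domain. It is a core if $\delta<c(b)$. For $b=(R,s)$ and $(b,\delta)\in\Omega$ we put
\[Z(b,\delta):=\{x\in S_R\mid\Psi(x)=ts\text{ for some }t\in[\delta',\delta]\},\qquad 0<\delta'<\min(\delta,c(b)).\]
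This is a cobordism from the level $\delta$ to the level $\delta'$. Up to diffeomorphism it does not depend on $\delta'$.

\begin{defn}\label{d:van}
Fix $R$, $s$ and $0<\delta<c(R,s)$. The \emph{vanishing cobordisms} at $s$ are the cobordisms $Z((R,s'),\delta)$ for $s'$ close to $s$. \emph{Condition} (iii) says: for every $R\gg1$ and every $s$, there is $\delta\in(0,c(R,s))$ such that $Z((R,s'),\delta)$ is invertible for all $s'$ in a neighbourhood of $s$.
\end{defn}

By Lemma \ref{l:local} below, the choice of $\delta$ is irrelevant.

\section{Existence at infinity. General criteria}

\subsection{The fibration induced by the phase}

\begin{thm}\label{t:fib}
For any nonzero polynomial map $\Psi:\bR^m\to\bR^p$, $m>p\ge2$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\theta_R:S_R\m K_R\to S^{p-1}$ is a fibration for an unbounded set of radii $R$.
\item[(b)] $\theta_R$ is a fibration for all $R\gg1$, and is independent of $R\gg1$.
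\item[(c)] Conditions {\rm(ii)} and {\rm(iii)} hold.
\end{enumerate}
If $m-p\ne4$, one may replace ``invertible'' by ``an $h$-cobordism'' in {\rm(iii)}.
\end{thm}

Assuming (ii), let $\mathcal G\subset\Omega$ be the set of pairs $(b,\delta)$ such that $Z(b,\delta)$ is invertible. By Lemma \ref{l:two}, these are the pairs for which $C_b^\delta$ is a core.

\begin{lem}\label{l:sa}
The set $\mathcal G$ is semi-algebraic, and the cobordisms $Z(b,\delta)$ have finitely many diffeomorphism types.
\end{lem}

\begin{proof}
The function $c$ is semi-algebraic, so $B$ has a finite partition into semi-algebraic sets $T$ on which $c$ is continuous. Near a point of $\Omega_T:=\Omega\cap(T\times(0,\infty))$ one may therefore use the same $\delta'$ for all pairs in $\Omega_T$. By Ehresmann's theorem for manifolds with boundary, the type of $Z(b,\delta)$ is locally constant on $\Omega_T$. The sets $\Omega_T$ have finitely many connected components, all semi-algebraic, and $\mathcal G$ is a union of some of them.
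\end{proof}

\begin{lem}\label{l:local}
Let $B'$ be either $B$ or a slice $\{R\}\times S^{p-1}$. For $b\in B'$ and $0<\delta<c(b)$, the following are equivalent:
\begin{enumerate}
\item $f$ is trivial over a neighbourhood of $b$ in $B'$;
\item $\mathcal G$ contains a neighbourhood of $(b,\delta)$ in $B'\times(0,\infty)$;
\item $(b',\delta)\in\mathcal G$ for all $b'\in B'$ close to $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (1). In a trivialization, the sets $C_{b'}^{\eta}$ with $(b',\eta)$ near $(b,\delta)$ form a smooth family of compact domains in $F_b$. By isotopy extension they are isotopic to the core $C_b^\delta$, which gives (2). Clearly (2) implies (3). Under (3), the set $\{r\ge\delta\}$ is a family of cores over a neighbourhood of $b$ in $B'$, and Lemma \ref{l:engulf} gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fib}]
(a) $\Rightarrow$ (c). The norms of the points of $M(\theta)$ form a semi-algebraic subset of $[0,\infty)$ which omits arbitrarily large values. It is therefore bounded, which is (ii).

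Let $\mathcal G_R\subset S^{p-1}\times(0,\infty)$ be the slice of $\mathcal G$ at radius $R$. By Lemma \ref{l:local}, $\theta_R$ is a fibration if and only if the condition of Definition \ref{d:van} holds at radius $R$, and also if and only if
\begin{equation}\label{eq:int}
\{(s,\delta)\mid0<\delta<c(R,s)\}\subset\Int(\mathcal G_R).
\end{equation}
By Lemma \ref{l:sa}, the radii satisfying \eqref{eq:int} form a semi-algebraic set. Being unbounded, it contains all large radii.

(c) $\Rightarrow$ (b). We apply Hardt's triviality theorem \cite[\S9.3]{BCR} to the projection $B\times(0,\infty)\to(R_0,\infty)$ and to the subset $\mathcal G$. Over some interval $(R_1,\infty)$ this pair is homeomorphic to a product, compatibly with the projection. Hence $\Int(\mathcal G_R)=(\Int\mathcal G)_R$ for $R>R_1$. After increasing $R_1$, \eqref{eq:int} holds for all $R>R_1$.

Lemma \ref{l:local}, now with $B'=B$, shows that $f$ is a fibration over $(R_1,\infty)\times S^{p-1}$. Such a fibration is isomorphic to the pull-back of its restriction to one slice, which is (b).

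The implication (b) $\Rightarrow$ (a) is trivial. The last assertion follows from the facts recalled in \S\ref{ss:cores}.
\end{proof}

\subsection{Open books}\label{ss:tube}

Assume (ii) and (iii), and fix $R\gg1$. Let $\Sigma\cong S^{p-2}$ be the equator of $S^{p-1}$, and let $F$ be the page over a point $s_0\in\Sigma$. Trivialize $\theta_R$ over two open discs containing the closed hemispheres, both trivializations being the identity on $F$.

Let $C\subset F$ be a core with a collar. Transport $C$ by the southern trivialization and $C_t$ by the northern one, obtaining cores $C^-_s$ and $C^+_s$. For large $t$ we have $C_s^-\subset\Int C_s^+$ over a closed band $\Sigma\times[-1,1]$ around the equator. The cobordisms $C^+_s\m\Int C^-_s$, $s\in\Sigma$, form a bundle $W(C)\to\Sigma$. Up to isomorphism it is independent of $t\gg1$. It is also independent of the trivializations, since any two choices are joined by a smooth path.

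\emph{Condition} (iv) says: for some $C$, the bundle $W(C)$ is diffeomorphic over $\Sigma$ to the product of its inner boundary with $[0,1]$. By Theorem \ref{t:fib}, this does not depend on $R\gg1$.

\begin{thm}\label{t:book}
Let $\Psi:\bR^m\to\bR^p$, $m>p\ge2$, be a polynomial map whose zero locus has codimension $p$ at infinity. The following are equivalent:
\begin{enumerate}
\item[(a)] $(K_R,\theta_R)$ is an open book for an unbounded set of radii $R$.
\item[(b)] $(K_R,\theta_R)$ is an open book for all $R\gg1$, and is independent of $R\gg1$.
\item[(c)] Conditions {\rm(ii)}, {\rm(iii)} and {\rm(iv)} hold.
\end{enumerate}
\end{thm}

\begin{proof}
The codimension is needed only because it is part of Definition \ref{d:book}. By Theorem \ref{t:fib} and Corollary \ref{c:tube}, it suffices to show that the fibration $\theta_R$ has a family of cores if and only if (iv) holds.

Let $D$ be such a family. Write $X_R=D\cup(\partial D\times[0,\infty))$ by Lemma \ref{l:engulf}. Choose a connection for $\theta_R$ which, on the collar, is pulled back from a connection on $\partial D$. It preserves the compact sets $D\cup(\partial D\times[0,t])$, so it is complete and yields trivializations over the two discs. For these and for $C=D\cap F$, we get $W(C)=\partial D_{|\Sigma}\times[0,t]$.

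Conversely, suppose that $W(C)$ is a product. Then so is the corresponding bundle over the band. Let $u\in[0,1]$ be its product coordinate, with $u=0$ on the inner boundary. Choose a smooth function $\beta:[-1,1]\to[0,1]$, equal to $0$ near the southern end and to $1$ near the northern end. Take $C_s^-$ south of the band and $C_s^+$ north of it. Over a point $s$ of the band with height $a$, take $C^-_s\cup\{u\le\beta(a)\}$. These domains form a family of cores.
\end{proof}

\begin{rem}\label{r:old}
Assume (i) and (ii). For $R\gg1$ the set $M(\Psi)\cap X_R$ is compact, and it contains the critical points of $r$ on the pages. Hence $c(R,\cdot)$ has a positive lower bound. For smaller $\delta$, the vanishing cobordisms are products and $\{r\ge\delta\}$ is a family of cores. So (iii) and (iv) hold, and Theorem \ref{t:book} contains \cite[Theorem 3.2]{ACT}.
\end{rem}

\subsection{Maps to the plane}\label{ss:plane}

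Let $p=2$ and $n\ge6$, assume (ii) and (iii), and fix $R\gg1$. We use the following results on Whitehead torsion, see \cite{Mi2}. Torsion is additive under gluing. An $h$-cobordism of dimension $n\ge6$ is a product if and only if its torsion vanishes, and every torsion is realized on a given base. For an orientable $h$-cobordism of dimension $n$, the torsions from the two ends are related by $\tau'=(-1)^{n-1}\bar\tau$. The same holds for $h$-cobordisms between manifolds with boundary which are products along the boundary.

For a page $F$ with a core $C$, let $\Wh^\infty(F)$ be the direct sum of the groups $\Wh(\pi_1)$ of the components of $F\m\Int C$. By Lemma \ref{l:two}, inclusions identify these groups for different cores. Let $\varphi$ be the monodromy of $\theta_R$. Parallel transport sends the group $\Wh^\infty$ of every page, without ambiguity, to $\coker(1-\varphi_*)$.

The function $c(R,\cdot)$ is continuous outside finitely many points $s_j\in S^1$. Let $Z_j^-$ and $Z_j^+$ be the vanishing cobordisms at $s_j$, for $s'$ just before and just after $s_j$. We measure their torsions from the level $\delta$ and put
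\[\tau_R(\Psi):=\sum_j\bigl(\tau(Z_j^+)-\tau(Z_j^-)\bigr)\ \in\ \coker\bigl(1-\varphi_*:\Wh^\infty(F)\to\Wh^\infty(F)\bigr).\]

\begin{thm}\label{t:torsion}
Let $\Psi:\bR^m\to\bR^2$, $m\ge8$, be a polynomial map whose zero locus has codimension $2$ at infinity. Then $(K_R,\theta_R)$ is an open book for $R\gg1$ if and only if $M(\theta)$ is bounded and, for $R\gg1$, the vanishing cobordisms are $h$-cobordisms and $\tau_R(\Psi)=0$.
\end{thm}

\begin{proof}
We must show that, under (ii) and (iii), a family of cores exists if and only if $\tau_R(\Psi)=0$. Given cores $C,C'$ of $F$, choose a core $C''$ containing both in its interior, and put
\[d(C,C'):=\tau(C''\m\Int C,\partial C)-\tau(C''\m\Int C',\partial C')\in\Wh^\infty(F).\]
By additivity, this is independent of $C''$ and satisfies the cocycle relation. It equals $\tau(C'\m\Int C,\partial C)$ when $C\subset\Int C'$.

It vanishes for isotopic cores, as one sees by taking $C''$ to contain the support of the isotopy. Conversely, if $d(C,C')=0$, push $C'$ along its collar until its interior contains $C$. The cobordism between them is then a product, so the two cores are isotopic.

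Moreover, $d(C,\cdot)$ takes every value. Indeed, an $h$-cobordism on $\partial C$ is invertible, so it embeds in the collar of $C$, and its union with $C$ is a core by Lemma \ref{l:two}.

Cut the circle at a point $s_*$ different from the $s_j$, and trivialize $\theta_R$ over the resulting closed interval. Let $\mathcal C_s$ be the isotopy class of the cores $C^\delta_{(R,s)}$, $\delta<c(R,s)$. It is locally constant away from the $s_j$. For fixed $\delta<c(R,s_j)$ and $s'$ near $s_j$, the domain $C^\delta_{(R,s')}$ represents $\mathcal C_{s_j}$. Therefore
\begin{equation}\label{eq:jump}
\tau(Z_j^\pm)=d(\mathcal C_{s_j},\mathcal C_{s_j\pm0}).
\end{equation}
If $C$ represents the class at the initial point, then $\varphi C$ represents the class at the final point (this fixes our convention for $\varphi$). Summing the jumps shows that $d(C,\varphi C)$ represents $\tau_R(\Psi)$.

A family of cores over the circle exists if and only if some core $C'$ is isotopic to $\varphi C'$. Since
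\[d(C',\varphi C')=d(C,\varphi C)-(1-\varphi_*)\,d(C,C'),\]
this happens exactly when $\tau_R(\Psi)=0$.
\end{proof}

We call the members of $\mathcal C_s$ the \emph{canonical cores}. By the following argument of Durfee \cite{Du}, they depend only on the page.

\begin{lem}\label{l:rug}
Let $r'$ be a smooth positive semi-algebraic function on a page $F$, such that $\{r'\ge\delta\}$ is compact for every $\delta>0$. For small $\delta$ this set is a canonical core.
\end{lem}

\begin{proof}
Put $r_t=(1-t)r+tr'$ for $t\in[0,1]$. The union of the critical loci of the $r_t$ is closed in $F$ and semi-algebraic. If it were not compact, it would contain a smooth semi-algebraic arc leaving every compact subset of $F$. Along this arc $r$ and $r'$ tend to $0$, so both derivatives are eventually negative, a contradiction. Thus every small $\delta$ is a regular value of all the $r_t$, and the compact domains $\{r_t\ge\delta\}$ give the isotopy.
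\end{proof}

\section{Classes of maps and limits of the criteria}

\subsection{Small discriminants and pages of low dimension}

\begin{cor}
Suppose that, for every $R\gg1$, the set $\Psi(M(\Psi)\cap S_R)$ has dimension at most $p-2$ near $0$. Then $\theta_R$ is a fibration for $R\gg1$ if and only if $M(\theta)$ is bounded.
\end{cor}

\begin{proof}
Assume (ii) and fix $R\gg1$. For small $\e$, the directions $s$ whose segment $(0,\e]s$ avoids this set are dense in $S^{p-1}$. For $\delta<\e$, moving the direction slightly while keeping $\delta$ and $\delta'$ fixed therefore turns $Z((R,s'),\delta)$ into a cobordism on which $r$ has no critical point. So $Z((R,s'),\delta)$ is a product, and Theorem \ref{t:fib} applies.
\end{proof}

For a closed manifold $L$, let $\mathcal P(L)$ be the group of diffeomorphisms of $L\times[0,1]$ fixing $L\times\{0\}$ pointwise. It is weakly contractible when $L$ is orientable of dimension at most $2$. This is elementary in dimension $0$. It follows from \cite{Sm} in dimension $1$, and from \cite{Ha1}, \cite{Ha2} and \cite{EE} in dimension $2$.

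\begin{cor}\label{c:low}
Let $m-p\le3$ and let $V$ have codimension $p$ at infinity. For $R\gg1$ the following are equivalent: $(K_R,\theta_R)$ is an open book; $\theta_R$ is a fibration; $M(\theta)$ is bounded and the vanishing cobordisms are $h$-cobordisms.
\end{cor}

\begin{proof}
We check that (ii) and (iii) imply (iv). If $p=2$, then $W(C)$ consists of two invertible cobordisms of dimension at most $3$, and these are products. If $p\ge3$, then $\Sigma$ is connected, the inner boundary of $W(C)$ is trivialized, and the fibre over $s_0$ is $\partial C\times[0,t]$. So $W(C)$ has structure group $\mathcal P(\partial C)$. It is trivial because its clutching class lies in $\pi_{p-3}\mathcal P(\partial C)=0$.
\end{proof}

For $m-p\le2$ the criterion is homological. By the classification of curves and surfaces, a vanishing cobordism is then an $h$-cobordism exactly when its mod $2$ homology relative to the level $\delta$ is zero.

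\begin{exam}\label{e:quad}
Condition (iii) does not follow from (ii). Let $\Psi(x,y,z)=(xy,\,yz-x^2)$, whose zero locus is the union of the $y$-axis and the $z$-axis. The gradient $(ay-2bx,\,ax+bz,\,by)$ of a nonzero combination $a\Psi_1+b\Psi_2$ can vanish only on the $z$-axis. So $\theta$ is a submersion, and $M(\theta)=\emptyset$ by homogeneity. But the page over $(0,1)$ consists of two arcs, and the page over $(0,-1)$ of four.
\end{exam}

\begin{rem}
In \cite[Remark 3.3]{ACT} an example is requested which satisfies (i) and (ii) and has $\Sing\Psi\m V$ unbounded. One may take $\Psi(x,y,z)=(15-10q+3q^2)(x,y)$ with $q=x^2+y^2$. Here $V=\{q=0\}$, $M(\theta)=\emptyset$, $\Sing\Psi=\{q=1\}$ and $M(\Psi)=\{q=1\}\cup\{z=0\}$.
\end{rem}

\subsection{Homogeneous maps with Whitehead torsion}

\begin{thm}\label{t:real}
For every $m\ge8$ there is a homogeneous polynomial map $\Psi:\bR^m\to\bR^2$, with $V$ of pure codimension $2$, such that every $\theta_R$ is a fibration and:
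\begin{enumerate}
\item[(a)] if $m$ is odd, $(K_R,\theta_R)$ is not an open book;
\item[(b)] if $m$ is even, $(K_R,\theta_R)$ is an open book, but {\rm(i)} fails for every polynomial map with the same zero locus and the same phase as $\Psi$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: a fibred knot.} Let $n=m-2$. By Zeeman's theorem \cite{Ze}, the $2$-twist spin of a smooth knot is fibred. Its fibre is the punctured double branched cover of the original knot, and its monodromy is induced by the covering involution.

Apply this to an iterated Artin spin of the figure-eight knot. Spinning preserves the knot group and the meridian, so the double branched cover still has fundamental group $\bZ/5$. We get a fibred knot in $S^n$ with compact page $G$, where $\pi_1G=\bZ/5$. The knot group is $\Gamma=\bZ/5\rtimes\bZ$, with $\bZ$ acting by $\pm1$.

The group $\Wh(\bZ/5)$ is infinite cyclic, generated by the unit $t+t^{-1}-1$ \cite[\S6]{Mi2}. Hence conjugation by $\Gamma$ and the involution $\tau\mapsto\bar\tau$ act trivially on it. Fix $\tau_0\ne0$ in $\Wh(\bZ/5)$.

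\smallskip
\emph{Step 2: a smooth model.} Let $M=S^{n-1}\times S^1\subset\bR^n\times\bR^2$, with coordinates $(y,w)$. We consider smooth maps $(P,Q):M\to\bR^2$, odd in $y$ and even in $w$, such that $0$ is a regular value of $P$, of $Q$ and of $(P,Q)$. The use of symmetry to prepare a polynomial approximation goes back to Looijenga \cite{Lo}.

Put $k=\{P=Q=0\}$. For $j\in\bZ/4$, the \emph{wall} $H_j$ is the preimage of the closed half-axis of argument $j\pi/2$. Let $A_j$ be the preimage of the closed quadrant between the arguments $j\pi/2$ and $(j+1)\pi/2$.

Start with $(P,Q)=(y_1,y_2)$, which defines a classical open book on $M$ with page $D^{n-2}\times S^1$. Choose a small ball $\beta_1$ centred on $k$. Let $\beta_2$ be its image under $w\mapsto-w$, and let $\beta_3,\beta_4$ be the images of $\beta_1,\beta_2$ under $y\mapsto-y$. Inside $\beta_1$, take the connected sum with the open book of Step 1, and modify the map in the other three balls by symmetry. The page is now the boundary connected sum of $D^{n-2}\times S^1$ with four copies of $G$. Its fundamental group is $\bZ*(\bZ/5)^{*4}$, and the factor $\bZ$ is $\pi_1k$.

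The monodromy preserves each factor. Killing all factors except the $i$-th copy of $\bZ/5$ therefore defines
\[\chi_i:\pi_1(M\m k)\to\Gamma,\qquad i=1,\dots,4.\]
Killing all the factors defines $\chi_0:\pi_1(M\m k)\to\bZ\subset\Gamma$, which is the degree of the phase. These five homomorphisms agree on the boundary of a tubular neighbourhood of $k$.

We now move one wall. Take a copy $G'\subset\beta_1\cap\Int H_1$ of $G$ which carries the first factor $\bZ/5$. Take a thin product neighbourhood $G'\times[-1,1]\subset\beta_1\cap\{Q>0\}$, with $G'\times[-1,0]\subset A_0$. Decompose this product as $U\cup U^{-1}$, where $U$ is an $h$-cobordism on $G'\times\{-1\}$ with torsion $\tau_0$, and where the dividing hypersurface agrees with $G'\times\{0\}$ near $\partial G'$. Replace $G'\times\{0\}$ by this hypersurface. Using a partition of unity, change $P$ accordingly, keeping $0$ a regular value.

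Repeat this by symmetry. Thus $H_1$ is moved in $\beta_1,\beta_2$, and $H_3$ in $\beta_3,\beta_4$. Each $A_j$ is now an $h$-cobordism from $H_j$ to $H_{j+1}$ relative to $k$. Put $\e=(-1)^{n-1}$. By additivity and duality, the images of the torsions under $\chi_1$ in $\Wh(\bZ/5)$ are
\begin{equation}\label{eq:table}
\tau(A_0,H_0)\mapsto\tau_0,\quad\tau(A_0,H_1)\mapsto\e\tau_0,\quad\tau(A_1,H_1)\mapsto-\tau_0,\quad\tau(A_1,H_2)\mapsto-\e\tau_0,
\end{equation}
while the torsions of $A_2$ and $A_3$ are sent to $0$. The same holds for $\chi_2$. For $\chi_3$ and $\chi_4$, the indices of the walls and quadrants are shifted by $2$.

\smallskip
\emph{Step 3: the polynomial map.} Approximate $(P,Q)$ on $M$ by polynomials in the $C^1$ topology, and average over the sign changes to retain the parities. By transversality, the decomposition of $M$ into walls and quadrants changes only by an isotopy. Multiplying monomials by powers of $\|y\|^2$ and $\|w\|^2$, we make $P$ and $Q$ bihomogeneous of one and the same bidegree, with both degrees positive. Put
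\[\Psi(y,w):=\bigl(\|y\|^2P(y,w),\ \|w\|^2Q(y,w)\bigr).\]

The zero locus is the union of $\{w=0\}$, $\{y=0\}$ and the set of points $(ay,bw)$ with $(y,w)\in k$ and $a,b>0$. The first and third sets have codimension $2$. The projection $k\to S^1$ is onto, since it is onto on fundamental groups. So the second set lies in the closure of the third, and $V$ has pure codimension $2$.

Since $\Psi$ is homogeneous, all radii are equivalent. The coordinates $z=(y/\|y\|,w/\|w\|)$ and $\lambda=\|y\|^2/\|w\|^2$ give
\[X_R\cong(M\m k)\times(0,\infty),\qquad\theta_R(z,\lambda)=\text{the direction of }(\lambda P(z),Q(z)).\]
This is a submersion: vary $\lambda$ where $PQ\ne0$, and vary $z$ on the walls. So $M(\theta)=\emptyset$.

Over the open arc of directions belonging to $A_j$, the map $(z,\theta)$ is a semi-algebraic trivialization with fibre $\Int A_j$. By Lemmas \ref{l:local} and \ref{l:rug}, the vanishing cobordisms at these directions are invertible and have zero torsion.

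\smallskip
\emph{Step 4: the vanishing cobordisms at the axes.} Near the direction $(1,0)$ we label the pages $F_\sigma$ by $\sigma=Q/(\lambda P)$, so that $F_0=\Int H_0\times(0,\infty)$. Let $H'$ be $H_0$ with an open collar of its boundary removed. Thicken it to $H'\times(-\eta,\eta)\subset M$, with second coordinate $Q/P$. For small $|\sigma|$ put
\[D_\sigma=F_\sigma\cap\{z\in H'\times(-\eta,\eta),\ 1\le\lambda\le2\}.\]
With corners rounded, these form a smooth family of compact domains. Lemma \ref{l:rug}, applied to $r'=P\lambda/(1+\lambda^2)$, shows that $D_0=H'\times[1,2]$ is a canonical core. An isotopy of $F_0$ extends to the neighbouring pages. Hence, for fixed small $\delta$ and then $\sigma$ near $0$, the domain $D_\sigma$ is isotopic to $F_\sigma\cap\{r\ge\delta\}$.

For $\sigma>0$ we have $F_\sigma\cong\Int A_0$, and $D_\sigma$ becomes the slab $H'\times[\sigma,2\sigma]$ parallel to the wall $H_0$. Its face away from the wall is $\lambda=2$. By Lemma \ref{l:rug} with $r'=PQ$, a canonical core of $F_\sigma$ is $A_0$ with a thin collar removed. So the vanishing cobordism is a collar on $\partial D_0$, with $A_0$ attached along $H_0$ to the \emph{upper} face $\lambda=2$. For $\sigma<0$ the same holds with $A_3$ in place of $A_0$.

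The wall $H_2$ is treated identically. At $H_1$ and $H_3$ the pages are labelled by $\lambda P/Q$, so the face away from the wall is the \emph{lower} face $\lambda=1$.

All these cobordisms are $h$-cobordisms, so $\theta_R$ is a fibration by Theorem \ref{t:fib}. Moreover, $\tau_R(\Psi)$ is represented by
\begin{equation}\label{eq:sum}
\xi=\sum_{j\in\bZ/4}\bigl(\tau(A_j,H_j)-\tau(A_{j-1},H_j)\bigr)\in\Wh^\infty(F_0).
\end{equation}
Here the $j$-th term is placed on the upper face for even $j$ and on the lower face for odd $j$, and is then transported to $F_0$.

\smallskip
\emph{Step 5: the total torsion.} Let $E$ be the compact exterior of $k$ in $M$. Then $X_R$ is the interior of $E\times[0,\infty]$. Its end has the homotopy type of the double of $E$, which consists of an upper and a lower copy. By van Kampen's theorem, $\chi_i$ on the upper copy and $\chi_0$ on the lower copy define a homomorphism $\chi_i^+$ from the fundamental group of this end to $\Gamma$. Exchanging the copies defines $\chi_i^-$.

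The composite of $\chi_i^\pm$ with $\Gamma\to\bZ$ is the degree of $\theta_R$. On the end of any page, $\chi_i^\pm$ therefore takes values in $\bZ/5$. Since conjugation by $\Gamma$ acts trivially on $\Wh(\bZ/5)$, we obtain for every page $F$ eight homomorphisms
\[\psi_i^\pm:\Wh^\infty(F)\to\Wh(\bZ/5),\]
independent of base points. They commute with parallel transport, because transport is a proper homotopy in $X_R$. In particular they factor through $\coker(1-\varphi_*)$.

The end of $F_0$ has the homotopy type of the double of $H_0$, with fundamental group $\bZ*(\bZ/5)^{*8}$. The Whitehead group of a free product is the direct sum of those of the factors \cite{St2}, and $\Wh(\bZ)=0$. So the eight homomorphisms identify $\Wh^\infty(F_0)$ with $\Wh(\bZ/5)^8$.

The map $\psi_i^+$ applies $\chi_i$ to the terms of \eqref{eq:sum} with even $j$ and kills the others. The map $\psi_i^-$ does the same with odd $j$. By \eqref{eq:table},
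\[\psi_i^+(\xi)=(1+\e)\tau_0,\qquad\psi_i^-(\xi)=-(1+\e)\tau_0,\qquad i=1,\dots,4.\]

If $m$ is odd, then $\e=1$. So $\tau_R(\Psi)\ne0$, and Theorem \ref{t:torsion} gives (a).

If $m$ is even, then $\e=-1$. So $\xi=0$, and we have an open book. However, the vanishing cobordism at $(1,0)$ for $\sigma>0$ has nonzero torsion, since $\psi_1^+$ sends this torsion to $\tau_0$. By \eqref{eq:jump} and Lemma \ref{l:rug}, the torsion is the same for every polynomial map with the same zero locus and phase. By Remark \ref{r:old}, none of these maps satisfies (i). This proves (b).
\end{proof}

\end{document}
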